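# An elementary proof of Maucourant's theorem on non-homogeneous diagonal orbit closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be the $n\times n$ matrix of ones. We show that the single lattice $(I+\sqrt2\,J)\mathbb Z^n$ contradicts Margulis' orbit closure conjecture on $\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)$, for every $n\ge3$ and for diagonal subgroups of every dimension from $2$ to $n-1$. This contains both parts of Maucourant's theorem. The proof is a short matrix computation and uses no ergodic theory, rigidity theorem or theory of algebraic groups.

## 1. Introduction

Let $G=\mathrm{SL}_n(\mathbb R)$, and let $D\subset G$ be the group of diagonal matrices with positive entries. Let $\Gamma\subset G$ be a lattice, $A\subset D$ a closed connected subgroup, and $x\in G/\Gamma$. A conjecture of Margulis [3], as stated in [4], predicts that one of the following holds.

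**(a)** The orbit closure is homogeneous: $\overline{Ax}=Fx$ for a closed connected subgroup $F\subset G$.

**(b)** There are a closed connected subgroup $F\supset A$ and a continuous epimorphism $\phi$ of $F$ onto a Lie group $L$ such that:

- $Fx$ is closed in $G/\Gamma$;
- the image $\phi(F_x)$ of the stabilizer of $x$ is closed in $L$;
- $\phi(A)$ is a one-parameter (that is, one-dimensional) subgroup of $L$ with no nontrivial $\mathrm{Ad}_L$-unipotent element.

Maucourant disproved the conjecture.

**Theorem M** ([4, Theorem 1]). *Let $n\ge6$.*

1. *For $\Gamma=\mathrm{SL}_n(\mathbb Z)$, there are $A$ of dimension $n-3$ and $x\in G/\Gamma$ satisfying neither (a) nor (b).*
2. *For some lattice $\Gamma\subset G$, there are $A$ of dimension $n-2$ and $x\in G/\Gamma$ satisfying neither (a) nor (b).*

### Previous work

Maucourant's proof takes place in a product of two smaller homogeneous spaces. It rests on the orbit closure theorem of Lindenstrauss and Weiss [2], which uses Ratner's theorem, and on the irreducible tori of Prasad and Rapinchuk [5]. Part 2 needs a separate argument, with a unitary lattice over $\mathbb Z[\sqrt[4]2]$.

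Counterexamples for the full group $A=D$ and $\Gamma=\mathrm{SL}_n(\mathbb Z)$ came later. For $n=3$, Shapira [6] proved that they exist, and Lindenstrauss and Shapira [1] gave explicit ones and described their closures. For $n\ge4$, Tomanov [7] obtained $D$-orbits whose boundary consists of four closed orbits, as a consequence of his description of locally divergent orbits on Hilbert modular spaces.

### The result

Fix $n\ge3$ and put $\Delta=1+n\sqrt2=\det(I+\sqrt2\,J)$. We identify $G/\mathrm{SL}_n(\mathbb Z)$ with the space $X$ of lattices of covolume $\Delta$ in $\mathbb R^n$, by the $G$-equivariant map $g\mapsto\Delta^{1/n}g\mathbb Z^n$. Define

$$x=(I+\sqrt2\,J)\,\mathbb Z^n\in X,\qquad h=\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1),\qquad \lambda=3+2\sqrt2 .$$

Fix $c=\operatorname{diag}(c_1,\dots,c_n)\in D$ such that the ratios $c_i/c_j$, $i\neq j$, are pairwise distinct. For example, take the $c_i$ proportional to the first $n$ primes.

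**Theorem.** *Let $n\ge3$, and let $A$ be any closed connected subgroup of $D$ containing $h$ and $c$. Then $A$ and $x$ satisfy neither (a) nor (b). Such subgroups $A$ exist in every dimension $d$ with $2\le d\le n-1$.*

Theorem M follows by taking $d=n-3$ and $d=n-2$, with $\Gamma=\mathrm{SL}_n(\mathbb Z)$ in both parts.

### What is new

The contribution is the example and its short proof, which handle all $n$ and all $d$ at once.

Several ideas are borrowed. Making an orbit asymptotic to a closed orbit along a contracted unipotent direction is the starting point of [4]. The lattices of [1, 6] are, like ours, obtained from $\mathbb Z^n$ by a rank one perturbation of the identity matrix. Step 2 below is in the spirit of the descriptions of orbit closures in [1, 7].

The new point is to choose a symmetric perturbation. Then $h^kx$ converges both as $k\to+\infty$ and as $k\to-\infty$, and the root components of the two directions of approach generate $\mathfrak{sl}_n(\mathbb R)$. This rules out all intermediate groups $F$ at once, with no density theorem and no classification of closed orbits.

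## 2. Proof of the theorem

We write $e_i$ for the standard basis vectors, $E_{ij}$ for the matrix units, and $\mathfrak f$ for the Lie algebra of a closed subgroup $F\subset G$. We need one standard fact, and include its proof.

**Lemma.** *Let $F\subset G$ be a closed subgroup and let $y\in X$ have a closed $F$-orbit. Then every sufficiently small $Y\in\mathfrak{sl}_n(\mathbb R)$ with $e^Yy\in Fy$ belongs to $\mathfrak f$.*

*Proof.* The stabilizer $G_y$ is countable. So the closed set $FG_y=\{g\in G: gy\in Fy\}$ is a countable union of closed cosets $F\gamma$. By Baire's theorem, one of them has an interior point relative to $FG_y$. Translating on the left by $F$ and on the right by $G_y$, we see that $F$ is open in $FG_y$. Hence, for small $Y$, the condition $e^Yy\in Fy$ implies $e^Y\in F$, and then $Y\in\mathfrak f$ by the closed subgroup theorem. ∎

### Step 1. The sequence $h^kx$ converges to a fixed point of $h$

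The vectors $v\in x$ are those with coordinates

$$v_i=m_i+\sqrt2\,s,\qquad\text{where } m\in\mathbb Z^n,\quad s=m_1+\dots+m_n .$$

Put $\kappa=\Delta/(2\sqrt2)$, so that $v_1+\dots+v_n=\Delta s=2\sqrt2\,\kappa s$. Define a linear map $u$ of $\mathbb R^n$ by

$$uv=(v_1,\ \ v_1+\dots+v_n-\kappa v_1,\ \ v_3-v_1,\ \dots,\ v_n-v_1).$$

For $v\in x$ as above,

$$uv=\big(m_1+\sqrt2\,s,\ \ -\kappa(m_1-\sqrt2\,s),\ \ m_3-m_1,\ \dots,\ m_n-m_1\big).$$

The map $m\mapsto(m_1,s,m_3-m_1,\dots,m_n-m_1)$ is a bijection of $\mathbb Z^n$. Therefore

$$z:=ux=\big\{(\xi,-\kappa\bar\xi):\xi\in\mathbb Z[\sqrt2]\big\}\times\mathbb Z^{n-2},$$

where the bar denotes the conjugation $\sqrt2\mapsto-\sqrt2$. Since $\bar\lambda=\lambda^{-1}$, the matrix $h$ acts on $z$ by multiplying $\xi$ by the unit $\lambda$. Thus $hz=z$.

Now put

$$N=\sum_{j\ge3}(E_{2j}-E_{j1})-\frac1{2\sqrt2}\,E_{21}.$$

We have $N^2=-(n-2)E_{21}$ and $N^3=0$. As $\kappa=\frac1{2\sqrt2}+\frac n2$, this gives

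$$e^N=I+\sum_{j\ge3}(E_{2j}-E_{j1})+(1-\kappa)E_{21}=u .$$

So $z\in X$ and $x=e^{-N}z$. Applying $h^k$, we obtain

$$h^kx=e^{-N_k}z,\qquad N_k=h^kNh^{-k}=\lambda^{-k}\sum_{j\ge3}(E_{2j}-E_{j1})-\frac{\lambda^{-2k}}{2\sqrt2}\,E_{21}. \tag{1}$$

In particular $N_k\to0$ and $h^kx\to z$ as $k\to+\infty$.

### Step 2. The orbit $Dx$ is not dense

The group $S_n$ of coordinate permutations acts on $X$, fixes $x$ and normalizes $D$. We claim that

$$\overline{Dx}=Dx\ \cup\bigcup_{\sigma\in S_n}D\sigma z. \tag{2}$$

Since $\dim D<\dim X$, a finite union of $D$-orbits has measure zero. So (2) shows that $Dx$ is not dense.

The inclusion $\supset$ follows from (1). For the converse, let $y^*=\{w:\langle w,v\rangle\in\mathbb Z\text{ for all }v\in y\}$ denote the dual of a lattice $y$. From the description of $x$ in Step 1,

$$e_i-e_j\in x\cap x^*\qquad\text{for all } i,j .$$

Suppose that $a^{(k)}x\to y$ in $X$, with $a^{(k)}\in D$. The dual lattices $(a^{(k)})^{-1}x^*$ then converge to $y^*$. Hence there is $\varepsilon>0$ such that all nonzero vectors of the lattices in these two sequences have sup norm at least $\varepsilon$.

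Both sides of (2) are $S_n$-invariant. After passing to a subsequence and permuting coordinates, we may therefore assume that in each $a=a^{(k)}=\operatorname{diag}(a_1,\dots,a_n)$ the largest entry is $a_1$ and the smallest is $a_2$. Then for $j\ge3$,

$$a_j=\|a(e_j-e_2)\|_\infty\ge\varepsilon,\qquad a_j^{-1}=\|a^{-1}(e_j-e_1)\|_\infty\ge\varepsilon .$$

So $a_3,\dots,a_n$, and hence the product $a_1a_2$, stay in a compact subset of $(0,\infty)$. Since $a_1\ge1$, we can write $a^{(k)}=d_kh^{r_k}$, with $r_k=\lfloor\log_\lambda a_1\rfloor\ge0$ and $d_k$ in a fixed compact subset of $D$.

Along a subsequence, $d_k$ converges and $r_k$ is either constant or tends to $+\infty$. In the first case $y\in Dx$. In the second, $y\in Dz$ by (1). This proves (2).

### Step 3. No proper subgroup has a closed orbit containing $Ax$

Let $F\subset G$ be a closed subgroup such that $Fx$ is closed and contains $Ax$. We show that $F=G$.

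By the Lemma at $y=x$, the Lie algebra of $A$ lies in $\mathfrak f$. So $A\subset F$, and in particular $\mathfrak f$ is invariant under $\mathrm{Ad}(c)$.

The closed set $Fx$ contains the points $h^kx=e^{-N_k}z$, and hence their limit $z$. So $Fz=Fx$, and the Lemma at $y=z$ gives $N_k\in\mathfrak f$ for large $k$.

The $E_{ij}$ with $i\ne j$ are eigenvectors of $\mathrm{Ad}(c)$ with pairwise distinct eigenvalues $c_i/c_j$. Therefore $\mathfrak f$ contains every matrix unit that occurs in $N_k$. In particular,

$$E_{j1}\in\mathfrak f\qquad\text{for all } j\ge2 .$$

The transposition $\tau$ of the first two coordinates satisfies $\tau x=x$ and $\tau h\tau=h^{-1}$. Applying it to (1) gives $h^{-k}x=e^{-\tau N_k\tau}\,\tau z$. The same argument, at $y=\tau z$, now yields

$$E_{1j}\in\mathfrak f\qquad\text{for all } j\ge2 .$$

These matrices generate $\mathfrak{sl}_n(\mathbb R)$, because $[E_{i1},E_{1j}]=E_{ij}-\delta_{ij}E_{11}$ for $i,j\ge2$. As $G$ is connected, $F=G$.

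### Conclusion

If (a) holds, then $F=G$ by Step 3. So $Ax$ is dense in $X$, contradicting Step 2.

The vectors $\log h$ and $\log c$ are linearly independent, since $h_1/h_3=h_3/h_2$ whereas $c_1/c_3\ne c_3/c_2$. Hence $\dim A\ge2$. Every dimension $d$ with $2\le d\le n-1$ occurs: take $A=\exp\mathfrak a$, where $\mathfrak a$ is any $d$-dimensional subspace of the Lie algebra of $D$ containing these two vectors.

If (b) holds, then again $F=G$ by Step 3. Since $\mathfrak{sl}_n(\mathbb R)$ is simple, the differential of $\phi$ is zero or injective. So $\phi(A)$ has dimension $0$ or $\dim A\ge2$, and is not a one-parameter subgroup. This contradicts (b) and completes the proof. ∎

## 3. Remarks

1. **The range of dimensions is optimal.** If $\dim A=0$, then (a) holds. If $\dim A=1$, then (b) holds with $F=L=G$ and $\phi$ the identity.

2. **The example has no product structure.** The examples of [4] satisfy a third alternative, called (c) there. It requires a closed orbit $Fx$ with $A\subset F$, and an epimorphism $(\phi_1,\phi_2):F\to L_1\times L_2$ that does not map $A$ onto $\phi_1(A)\times\phi_2(A)$. Our example violates this as well. Step 3 forces $F=G$, and simplicity then forces one of the $L_i$ to be trivial.

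3. **The lattice in part 2.** Part 2 of Theorem M asks only for some lattice $\Gamma$. The one used in [4] is cocompact, while ours is $\mathrm{SL}_n(\mathbb Z)$. We make no claim about compact quotients.
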